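\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\G{\mathcal{G}}
\def\conv{\mathrm{conv}}
\def\In{\mathrm{in}}
\def\Out{\mathrm{out}}

\title{Grassmannian graphs and polyhedral subdivisions: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Postnikov showed that complete reduced Grassmannian graphs are the planar duals
of the subdivisions induced by a cyclic projection of a hypersimplex to a
polygon. His proof rests on the theory of plabic tilings and on the
characterization of reduced plabic graphs by moves. We give a short
self-contained proof that needs neither. One direction is a winding number
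count. The other uses a linear function that increases along one strand and
decreases along another.
\end{abstract}

\maketitle

\section{Introduction}

Plabic graphs were introduced in \cite{Pos06} to parametrize the cells of the
nonnegative Grassmannian. They can also be seen as tilings of a convex polygon.
Oh, Postnikov, and Speyer \cite{OPS} built such {\it plabic tilings\/} from
weakly separated collections, and Galashin \cite{Gal} recognized their
triangulations as sections of three-dimensional zonotopal tilings.

Postnikov \cite[Theorems~11.1 and~11.6]{Pos18} extended this picture to an
isomorphism of posets. On one side are the complete reduced {\it Grassmannian
graphs\/} of type $(k,n)$. On the other is the {\it Baues poset\/} of a
projection of the hypersimplex $\Delta_{kn}$ to an $n$-gon. The topology of this
poset was later studied by Balitskiy and Wellman \cite{BW} and determined by
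Olarte and Santos \cite{OS}.

The proof in \cite{Pos18} first treats trivalent graphs, using two substantial
results. To get a tiling from a graph, it applies \cite[Theorem~9.12]{OPS}, which
belongs to the theory of weak separation. To show that the dual of a tiling is
reduced, it applies the theorem of \cite{Pos06} that moves bring any non-reduced
graph to one with a visible defect. The general case is then deduced by
refinement.

\medskip

In this paper we prove the isomorphism from the definitions, for vertices of all
degrees at once. In a reduced graph, the strands leaving a vertex never meet
again, so they reach the boundary in the cyclic order in which they left. This
assigns a convex polygon to each vertex, and winding numbers show that the
polygons form a tiling (Section~\ref{sec:forward}). Conversely, in the dual of a
tiling, for any two strands there is a linear function on $\R^n$ that increases
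along the first and decreases along the second. This excludes closed strands and
bad double crossings (Section~\ref{sec:backward}). The last two sections compare
the partial orders and match moves with flips. No result about plabic graphs,
positroids, or weak separation is used.

\medskip

Several ingredients have precedents. For plabic graphs, the cyclic ordering of
the strands at a vertex is the {\it resonance property\/} of Kodama and Williams
\cite{KW}; see also \cite[Section~7.11]{FWZ}. Both sources prove its equivalence
with reducedness by means of moves. For dimer models on a torus it is Gulotta's
{\it proper ordering\/} \cite{Gul}, which Ishii and Ueda \cite{IU} showed to be
equivalent to consistency by following zigzag paths. Our Lemma~\ref{lem:vertex}
is a disk version of one direction of their result. Boutillier, Cimasoni, and
de~Tili\`ere \cite{BCT} use this ordering to immerse bipartite graphs in the
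plane, and exclude bad crossings by a discrete Gauss--Bonnet formula. Recognizing
a subdivision from local data and a covering number is a standard technique
\cite[Chapter~4]{DRS}. Viewing a tiling as a surface in $\R^n$ is the idea behind
the {\it membranes\/} of Lam and Postnikov \cite{LP}, and strands appear as
straight lines among equilateral triangles in work of Defant and Jiradilok
\cite{DJ}. We have not seen the argument of Section~\ref{sec:backward} elsewhere.

\section{Graphs and strands}

The definitions in this section and the next follow \cite{Pos18}. Let $n\geq 3$
and $1\leq k\leq n-1$. (For $k=0$ and $k=n$, both posets of \cite{Pos18} have a
single element by definition.) Elements of $[n]=\{1,\dots,n\}$ are taken modulo
$n$, and intervals in $[n]$ are cyclic.

\begin{definition}
A {\it Grassmannian graph\/} is a finite graph without isolated vertices,
embedded in a disk and considered up to homeomorphism. It has {\it boundary
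vertices\/} $b_1,\dots,b_n$ of degree one, placed clockwise on the boundary
circle. Each remaining vertex is {\it internal\/} and has a {\it type\/} $(h,d)$,
where $d$ is its degree and $h\in\{0,\dots,d\}$ is its {\it helicity.}

Number the edges at such a vertex clockwise as $a_1,\dots,a_d$, with subscripts
modulo $d$. A {\it strand\/} is a directed walk, either closed or joining
boundary vertices, that leaves along $a_{t+h}$ whenever it arrives along $a_t$.
Each directed edge lies on exactly one strand.
\end{definition}

\begin{definition}
A Grassmannian graph is {\it complete reduced of type\/} $(k,n)$ if the strand
from $b_i$ ends at $b_{i+k}$ for all $i$, and the following hold.
\begin{enumerate}
\item[(R1)] No strand is closed.
\item[(R2)] No strand visits a vertex twice.
\item[(R3)] There is no {\it bad double crossing:} two distinct strands never
both visit a vertex $v$ and later a vertex $v'\neq v$.
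\item[(R4)] No vertex has degree two.
\end{enumerate}
Let $\G(k,n)$ be the set of these graphs. The {\it label\/} $I_F$ of a face $F$
of such a graph is the set of $j\in[n]$ for which $F$ lies to the left of the
strand ending at $b_j$.
\end{definition}

The exception to (R2) that \cite{Pos18} makes for boundary leaves does not arise
here, since $i\mapsto i+k$ has no fixed points. The boundary face between
$b_{i-1}$ and $b_i$ has the label
$$
B_i:=\{i,i+1,\dots,i+k-1\}.
$$

\begin{definition}
A graph $G$ {\it refines\/} $G'$ if it is obtained from $G'$ by repeatedly
replacing an internal vertex, of some type $(h,d)$, with a complete reduced graph
of type $(h,d)$. {\it Plabic graphs\/} are the minimal elements of this order.
Two plabic graphs differ by a {\it move\/} if they are obtained from one graph by
refining a single vertex of type $(1,4)$, $(2,4)$, or $(3,4)$ in two different
ways.
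\end{definition}

\section{Cells and subdivisions}

The {\it hypersimplex\/} $\Delta_{kn}$ is the convex hull of the points
$e_I=\sum_{i\in I}e_i\in\R^n$, for $k$-element subsets $I\subset[n]$. A
two-dimensional {\it cyclic projection\/} $\pi$ of $\Delta_{kn}$ is given, in
affine coordinates on its image, by
$$
\pi(e_I)=p(I):=\sum_{i\in I}u_i,
$$
where $u_1,\dots,u_n\in\R^2$ are the consecutive vertices of a convex $n$-gon. We
orient the plane so that they go clockwise. Let $Q=\pi(\Delta_{kn})$.

We identify a face of $\Delta_{kn}$ with the collection of sets that index its
vertices. A face of dimension at least two will be called a {\it cell.} Cells are
the collections
$$
\sigma=\{X\cup J \mid J\subset D,\ |J|=h\},
$$
where $X,D\subset[n]$ are disjoint, $h=k-|X|$, $d=|D|\geq3$, and
$1\leq h\leq d-1$. We call $(h,d)$ the {\it type\/} of $\sigma$ and put
$P_\sigma=\conv\, p(\sigma)$. List $D$ in cyclic order as $j_1,\dots,j_d$, with
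subscripts modulo $d$, and set
$$
V_t=X\cup\{j_t,j_{t+1},\dots,j_{t+h-1}\},\qquad s_t=\{V_t,V_{t+1}\}.
$$

\begin{lemma}\label{lem:polygon}
The polygon $P_\sigma$ has corners $p(V_1),\dots,p(V_d)$, in clockwise order. No
other $I\in\sigma$ projects to its boundary.
\end{lemma}

\begin{proof}
The points $u_{j_{t+1}},\dots,u_{j_{t+h-1}}$ lie strictly to the left of the
chord from $u_{j_t}$ to $u_{j_{t+h}}$. The remaining $u_j$, $j\in D$, other than
the ends of the chord, lie strictly to its right. Take a linear function that is
constant on the chord and increases to the left. Its maximum on the points
$p(I)$, $I\in\sigma$, is attained only for $I=V_t$ and $I=V_{t+1}$. Since
$p(V_{t+1})-p(V_t)=u_{j_{t+h}}-u_{j_t}$, the segment from $p(V_t)$ to
$p(V_{t+1})$ is a side of $P_\sigma$, directed clockwise, and no other
$I\in\sigma$ projects to it. These $d$ sides are distinct and form a closed path,
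so they make up the boundary.
\end{proof}

We call the $s_t$ the {\it sides\/} of $\sigma$. In particular, $Q$ is an $n$-gon
with sides $\{B_i,B_{i+1}\}$. The {\it carrier\/} in $\sigma$ of a point
$q\in\partial P_\sigma$ is $\{V_t\}$ if $q=p(V_t)$, and is $s_t$ if $q$ is
interior to that side. The last assertion of the lemma gives:
\begin{enumerate}
\item[(C)] If $\rho\subset\tau$ are cells, then every point of
$P_\rho\cap\partial P_\tau$ has the same carrier in $\rho$ as in $\tau$.
\end{enumerate}

\begin{definition}
A {\it $\pi$-induced subdivision,} or simply a {\it subdivision,} is a set $S$ of
cells whose polygons cover $Q$, such that for all $\sigma,\sigma'\in S$ we have
$P_\sigma\cap P_{\sigma'}=\conv\,p(\sigma\cap\sigma')$, and $\sigma\cap\sigma'$
is empty or consists, in each of the two cells, of all sets projecting to some
face of its polygon. Write $S\leq T$ if each cell of $S$ is contained in a cell
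of $T$. This is the {\it Baues poset\/} $\omega(k,n,2)$. Its minimal elements are
called {\it tight.} A {\it flip\/} is an element that covers a tight subdivision;
it connects the tight subdivisions that it covers.
\end{definition}

By Lemma~\ref{lem:polygon}, the condition on pairs says that two distinct
polygons can meet only in a common corner or side, labelled by the same sets in
both. Because the intersection is convex, this is equivalent to:
\begin{enumerate}
\item[(S)] A point shared by the polygons of two distinct cells lies on the
boundary of both, and has the same carrier in both.
\end{enumerate}

Apply (C) and (S) to the midpoint of a side of a cell of $S$. They show that this
side is either a side of $Q$ or a side of exactly one other cell, which lies
across it. So $S$ has a {\it dual graph\/} $S^*$, drawn in $Q$. It has an
internal vertex of type $(h,d)$ for each cell of that type, an edge for each
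side, and the boundary vertex $b_i$ on the side $\{B_i,B_{i+1}\}$. The faces of
$S^*$ correspond to the corners of $S$.

Here is the theorem that we prove.

\begin{theorem}\label{th:main}
{\rm \cite[Theorems~11.1 and~11.6]{Pos18}}
\begin{enumerate}
\item The map $S\mapsto S^*$ is a bijection from $\omega(k,n,2)$ to $\G(k,n)$.
The face of $S^*$ dual to the corner $p(I)$ of $S$ has the label $I$.
\item This bijection is an isomorphism between the Baues poset and the
refinement order.
\item Tight subdivisions correspond to plabic graphs, and flips correspond to
moves.
\end{enumerate}
\end{theorem}

The inverse map, constructed next, is defined by the face labels alone. Hence the
isomorphism does not depend on $\pi$.

\section{From graphs to subdivisions}\label{sec:forward}

Let $G\in\G(k,n)$. By (R2), $G$ has no loops and no strand turns back along an
edge. Together with (R4), this gives $d\geq3$ and $1\leq h\leq d-1$ at every
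internal vertex.

The graph $G$ is connected. Indeed, every component contains a boundary vertex by
(R1). The strands starting at $b_i$ and $b_{i+1}$ have a common vertex, because
their endpoints either interlace or, for $k\in\{1,n-1\}$, include a common one.
As $n\geq3$, it follows that no edge joins two boundary vertices.

\begin{lemma}\label{lem:vertex}
For each internal vertex $v$ of $G$, there is a cell $\sigma_v$ of the same type
such that the faces around $v$, read clockwise, have the labels $V_1,\dots,V_d$
of the corners of $\sigma_v$.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_d$ be the edges at $v$ in clockwise order, and let the strand
leaving $v$ along $a_t$ end at $b_{j_t}$. These $d$ strands are distinct by (R2).
By (R3), their parts after $v$ are paths to the boundary circle that have only
$v$ in common. Therefore $j_1,\dots,j_d$ are distinct and cyclically ordered.

Let $F_t$ be the face between $a_{t-1}$ and $a_t$. The strand ending at $b_{j_r}$
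arrives along $a_{r-h}$ and leaves along $a_r$. So it has $F_t$ on its left
exactly when $r\in\{t,\dots,t+h-1\}$. A strand that misses $v$ has all the $F_t$
on one side. Thus $I_{F_t}=X\cup\{j_t,\dots,j_{t+h-1}\}$ for a fixed set $X$
disjoint from $\{j_1,\dots,j_d\}$. In particular, adjacent faces have labels of
equal size, and this size is $|B_1|=k$.
\end{proof}

\begin{proposition}\label{prop:forward}
The cells $\sigma_v$ form a subdivision $S(G)$, and $S(G)^*=G$.
\end{proposition}

\begin{proof}
Write $P_v=P_{\sigma_v}\subset Q$. Its sides correspond to the edges at $v$. An
internal edge $vv'$ gives a side of both $P_v$ and $P_{v'}$, and their clockwise
boundaries traverse it in opposite directions. So the two polygons lie on
opposite sides of it. The edge at $b_i$ gives the side of $Q$ from $p(B_i)$ to
$p(B_{i+1})$. Hence the clockwise boundaries satisfy
$$
\sum_v\partial P_v=\partial Q.
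$$
Comparing winding numbers, we see that a generic point of $Q$ lies in exactly one
$P_v$. So the $P_v$ cover $Q$ and have disjoint interiors.

To check (S), let $q\in\partial P_v$. It suffices to find polygons that cover a
neighborhood of $q$ in $Q$ and in which $q$ has the same carrier as in $P_v$. Any
other polygon containing $q$ would overlap one of these.

If $q$ is interior to a side, take the polygons of the one or two internal ends
of the corresponding edge. If $q$ is the corner given by a face $F$, take the
polygons of the internal vertices along the boundary walk of $F$. In each of them
$q$ is a corner with carrier $\{I_F\}$. Consecutive ones lie on opposite sides of
a common side at $q$, so their angles at $q$ follow one another in a fixed
direction of rotation. For an internal face, this chain of angles closes up. For
a boundary face, it runs from one side of $Q$ at $q$ to the other. In both cases
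it covers a neighborhood of $q$ in $Q$.

Finally, $S(G)^*$ and the connected graph $G$ have the same vertices, types,
edges, and cyclic orders of edges. So they are the same graph in the disk.
\end{proof}

\section{From subdivisions to graphs}\label{sec:backward}

Let $S$ be a subdivision. A directed edge of $S^*$ crosses a side $\{I,J\}$, say
with $I$ on its left. Define its {\it index\/} to be the unique element of
$I\setminus J$.

In a cell $\sigma$, the edge leaving through $s_t$ has index $j_t$, and the edge
entering through $s_t$ has index $j_{t+h}$. So the index is constant along each
strand. Moreover, strands pass through $\sigma$ exactly once for each index
$a=j_t\in D$. This passage enters and leaves through the sides
$$
\In_a(\sigma):=s_{t-h},\qquad \Out_a(\sigma):=s_t.
$$

Fix distinct $a,b\in[n]$, and define weights
$$
\lambda(i)=
\begin{cases}
\phantom{-}1&\text{if } i\in\{a+1,\dots,b-1\},\\
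\phantom{-}0&\text{if } i\in\{a,b\},\\
-1&\text{if } i\in\{b+1,\dots,a-1\}.
\end{cases}
$$
Put $\lambda(I)=\sum_{i\in I}\lambda(i)$. For a side $s=\{I,J\}$, put
$\varphi(s)=\lambda(I)+\lambda(J)$.

\begin{lemma}\label{lem:monotone}
Let $\sigma$ be a cell with $a\in D$. Then
$\varphi(\In_a(\sigma))\leq\varphi(\Out_a(\sigma))$. If also $b\in D$, then the
inequality is strict, and
\begin{equation}\label{eq:swap}
\varphi(\In_a(\sigma))=\varphi(\Out_b(\sigma)),\qquad
\varphi(\Out_a(\sigma))=\varphi(\In_b(\sigma)).
\end{equation}
\end{lemma}

\begin{proof}
Number $D$ so that $a=j_0$. The sequence $\lambda(j_1),\dots,\lambda(j_{d-1})$ is
weakly decreasing. Let $\delta_m\geq0$ be the sum of its first $m$ terms minus
the sum of its last $m$ terms. Then
$$
\varphi(s_0)-\varphi(s_{-h})
=\bigl(\lambda(V_0)-\lambda(V_{1-h})\bigr)
+\bigl(\lambda(V_1)-\lambda(V_{-h})\bigr)
=\delta_{h-1}+\delta_h\geq0.
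$$

Now let $b=j_r\in D$. The sequence has at least two terms and exactly one zero,
so it is not constant. Hence $\delta_m>0$ for $0<m<d-1$. Since $d\geq3$, one of
$h-1$ and $h$ lies in this range, and the inequality is strict. The reflection
$j_t\mapsto j_{r-t}$ of $D$ preserves $\lambda$ and sends $s_t$ to $s_{r-h-t}$.
It therefore sends $s_{-h}$ to $s_r$ and $s_0$ to $s_{r-h}$, which gives
\eqref{eq:swap}.
\end{proof}

Exchanging $a$ and $b$ changes the sign of $\varphi$. So $\varphi$ weakly
increases along strands of index $a$ and weakly decreases along strands of
index $b$.

\begin{example}
Let $(k,n)=(2,4)$, and let $S$ consist of four triangles around $p(13)$, where
$13$ stands for $\{1,3\}$. The strand of index $2$ crosses the sides $\{14,12\}$,
$\{12,13\}$, $\{13,23\}$, $\{23,34\}$. For $(a,b)=(2,4)$, the values of $\varphi$
on them are $-2,-1,1,2$.
\end{example}

\begin{proposition}\label{prop:backward}
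The graph $S^*$ belongs to $\G(k,n)$, and its face dual to the corner $p(I)$ has
the label $I$.
\end{proposition}

\begin{proof}
The edge entering the disk at $b_i$ has index $i+k$, and the edge leaving it at
$b_j$ has index $j$. So the strand from $b_i$ ends at $b_{i+k}$. Condition (R4)
holds because cells have $d\geq3$.

(R1) Suppose that a closed strand of index $a$ passes through a cell $\sigma$.
Choose $b\neq a$ in the set $D$ of $\sigma$. Then $\varphi$ never decreases along
the strand and strictly increases in $\sigma$, which is impossible.

(R2) A strand that is not closed repeats no directed edge, and each cell has at
most one passage of a given index.

(R3) A boundary vertex is the first or last vertex of a strand, and only one
strand starts or ends there. So a bad double crossing consists of two strands
that both visit a cell $\sigma$ and later a cell $\tau$. They make different
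passages through $\sigma$, so they have different indices $a$ and $b$. By
Lemma~\ref{lem:monotone},
$$
\varphi(\In_a(\sigma))<\varphi(\Out_a(\tau))=\varphi(\In_b(\tau))
\leq\varphi(\Out_b(\sigma))=\varphi(\In_a(\sigma)),
$$
a contradiction.

The strand of index $j$ is thus the one ending at $b_j$. When we cross an edge of
$S^*$, both the face label and the set labelling the corner of $S$ change by the
indices of the two strands on that edge. They agree on the boundary faces, hence
everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(1)]
A cell is determined by its sets $V_t$, since $X=\bigcap V_t$ and
$X\cup D=\bigcup V_t$. So Proposition~\ref{prop:backward} gives $S(S^*)=S$, and
Proposition~\ref{prop:forward} gives $S(G)^*=G$.
\end{proof}

\section{Refinement}

A cell $\tau$ of type $(h,d)$ is a translate of $\Delta_{hd}$, and $\pi$
restricts to a cyclic projection of it. By Theorem~\ref{th:main}(1), the
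subdivisions $R$ of $\tau$ are dual to the graphs in $\G(h,d)$.

By (C), the cells of $R$ give each point of $\partial P_\tau$ the same carrier as
$\tau$ does. Hence exchanging $\tau$ for $R$, or $R$ for $\tau$, inside a
subdivision of $Q$ preserves (S) and yields another subdivision. In the dual
graph, this exchanges the vertex $\tau$ and the graph $R^*$.

\begin{proof}[Proof of Theorem~\ref{th:main}(2)]
Replace a vertex $\tau$ of $T^*$ by a complete reduced graph of its type. That
graph is $R^*$ for a subdivision $R$ of $\tau$. So the result is $S^*$, where
$S=(T\setminus\{\tau\})\cup R\leq T$. By induction, every refinement of $T^*$ has
the form $S^*$ with $S\leq T$.

Conversely, let $S\leq T$ and $\tau\in T$. A generic point of $P_\tau$ lies in
the polygon of a cell of $S$, and the cell of $T$ containing that cell must be
$\tau$. So the cells of $S$ contained in $\tau$ form a subdivision $R_\tau$ of
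$\tau$. Replacing each vertex $\tau$ of $T^*$ by $R_\tau^*$ gives $S^*$.
\end{proof}

\section{Moves and flips}

A cell with $d=3$ is a triangle and has only the trivial subdivision. We call it
{\it white\/} if $h=1$ and {\it black\/} if $h=2$. A cell with $d\geq4$ has
dimension at least three. So there is a linear function $\ell$ such that
$(\pi,\ell)$ maps it onto a three-dimensional polytope, and the upper facets of
this polytope give a nontrivial subdivision. (This is the usual construction of
coherent subdivisions \cite{BS}.) Thus a subdivision is tight exactly when all
its cells are triangles.

A cell with $d=4$ has exactly two nontrivial subdivisions. For $h=1$ or $3$, they
are the two triangulations of a quadrilateral, each with two triangles of one
color. For $h=2$, the cell is an octahedron, and two of its vertices project
inside the quadrilateral. Each triangular face consists of a side of the
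quadrilateral and one of these two vertices. In a subdivision, the triangles on
consecutive sides are adjacent, so all four use the same inner vertex. Their
colors alternate. Dually, the moves are the familiar contraction-uncontraction
moves and the square move.

Define a {\it site\/} in a tight subdivision to be either a pair of adjacent
triangles of one color, or a set of four triangles of alternating colors
surrounding an interior corner.

\begin{lemma}\label{lem:site}
The triangles of a site form a subdivision of a cell with $d=4$.
\end{lemma}

\begin{proof}
The set $X$ of a white triangle is the intersection of any two of its three sets.
So two adjacent white triangles have the same $X$, and they triangulate a cell of
type $(1,4)$. For black triangles, use unions to get a cell of type $(3,4)$.

Suppose that four triangles surround $p(I)$. The neighboring corners are labelled
by sets $(I\setminus\{x\})\cup\{y\}$. Across a white triangle only $y$ changes,
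and across a black triangle only $x$ changes. So the four neighbors are
$(I\setminus\{x_i\})\cup\{y_j\}$ for $i,j\in\{1,2\}$, and the triangles are the
four faces containing $I$ of the octahedron with $X=I\setminus\{x_1,x_2\}$ and
$D=\{x_1,x_2,y_1,y_2\}$. As they surround $p(I)$, the set $I$ is one of its two
inner vertices.
\end{proof}

The next lemma is needed only to show that an element covering a tight
subdivision has no cell with $d\geq5$.

\begin{lemma}\label{lem:exists}
For $n\geq4$, every tight subdivision $S$ has a site.
\end{lemma}

\begin{proof}
Suppose not. Then adjacent triangles have opposite colors, and each interior
corner lies in at least six triangles. Make all the triangles equilateral. For a
disk glued from Euclidean polygons, with total angle $\theta$ at a vertex, the
Gauss--Bonnet formula reads
$$
\sum_{\text{interior}}(360^\circ-\theta)
+\sum_{\text{boundary}}(180^\circ-\theta)=360^\circ.
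$$
Here no interior term is positive. So every polygonal disk in our surface has at
least three boundary angles smaller than $180^\circ$.

Draw the strands through the midpoints of the sides. A strand cuts off a corner
on its left in a white triangle, and on its right in a black one. Since the
colors alternate, strands are straight. Two strands meeting twice would therefore
enclose a disk with at most two angles smaller than $180^\circ$. So two strands
meet at most once.

In particular, the strands from $b_{i-k}$ to $b_i$ and from $b_i$ to $b_{i+k}$
meet only at $b_i$. If the triangle at $b_i$ is white, the first cuts off $B_i$
and the second cuts off $B_{i+1}$. Then $b_i,b_{i+k},b_{i-k}$ are distinct and in
clockwise order, so $2k<n$. In the same way, a black triangle at $b_i$ gives
$2k>n$. Hence all triangles on the sides of $Q$ have the same color, and each
corner of $Q$ lies in an odd number of triangles.

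Some corner of $Q$ has angle smaller than $180^\circ$, so it lies in just one
triangle. The strand that cuts off this corner joins adjacent sides of $Q$,
whence $k=1$ or $k=n-1$. But then all triangles have the same color. So $S$ is a
single triangle and $n=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(3)]
We have seen that every refinement of a graph in $\G(k,n)$ lies in $\G(k,n)$. So,
by part (2), $S^*$ is plabic if and only if $S$ is tight.

Suppose that a plabic graph $S^*$ differs from a graph $G$ by a move. The part of
$S^*$ that changes is dual to a site. By Lemma~\ref{lem:site}, we can merge this
site into one cell with $d=4$. The resulting subdivision $T$ has exactly two
proper refinements, both tight, and they are dual to $S^*$ and $G$. So $T$ is a
flip connecting them.

Conversely, let $T$ cover a tight subdivision $S$. Choose a cell $\tau\in T$ with
$d\geq4$. By Lemma~\ref{lem:exists} applied to $\tau$, the triangles of $S$
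inside $\tau$ contain a site. Merging it gives a subdivision $T'$ with
$S<T'\leq T$, and so $T'=T$. Thus $T$ has one cell with $d=4$, and its other
cells are triangles. It covers exactly two tight subdivisions, and their duals
differ by a move.
\end{proof}

\begin{thebibliography}{Pos18}

\bibitem[BW]{BW} A.~Balitskiy, J.~Wellman,
{\it Flip cycles in plabic graphs,} Selecta Math. (N.S.) {\bf 26} (2020);
arXiv:1902.01530.

\bibitem[BS]{BS} L.~J.~Billera, B.~Sturmfels,
{\it Fiber polytopes,} Ann. of Math. {\bf 135} (1992), 527--549.

\bibitem[BCT]{BCT} C.~Boutillier, D.~Cimasoni, B.~de~Tili\`ere,
{\it Isoradial immersions,} arXiv:1912.10297.

\bibitem[DJ]{DJ} C.~Defant, P.~Jiradilok,
{\it Triangular-grid billiards and plabic graphs,} arXiv:2202.06943.

\bibitem[DRS]{DRS} J.~A.~De~Loera, J.~Rambau, F.~Santos,
{\it Triangulations: Structures for Algorithms and Applications,} Springer, 2010.

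\bibitem[FWZ]{FWZ} S.~Fomin, L.~Williams, A.~Zelevinsky,
{\it Introduction to cluster algebras, Chapter~7,} arXiv:2106.02160.

\bibitem[Gal]{Gal} P.~Galashin,
{\it Plabic graphs and zonotopal tilings,} Proc. Lond. Math. Soc. {\bf 117}
(2018); arXiv:1611.00492.

\bibitem[Gul]{Gul} D.~R.~Gulotta,
{\it Properly ordered dimers, $R$-charges, and an efficient inverse algorithm,}
J. High Energy Phys. (2008), no.~10, 014.

\bibitem[IU]{IU} A.~Ishii, K.~Ueda,
{\it A note on consistency conditions on dimer models,} arXiv:1012.5449.

\bibitem[KW]{KW} Y.~Kodama, L.~Williams,
{\it KP solitons and total positivity for the Grassmannian,} Invent. Math.
{\bf 198} (2014); arXiv:1106.0023.

\bibitem[LP]{LP} T.~Lam, A.~Postnikov,
{\it Polypositroids,} arXiv:2010.07120.

\bibitem[OPS]{OPS} S.~Oh, A.~Postnikov, D.~E.~Speyer,
{\it Weak separation and plabic graphs,} Proc. Lond. Math. Soc. {\bf 110}
(2015); arXiv:1109.4434.

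\bibitem[OS]{OS} J.~A.~Olarte, F.~Santos,
{\it Hypersimplicial subdivisions,} arXiv:1906.05764.

\bibitem[Pos06]{Pos06} A.~Postnikov,
{\it Total positivity, Grassmannians, and networks,} arXiv:math/0609764.

\bibitem[Pos18]{Pos18} A.~Postnikov,
{\it Positive Grassmannian and polyhedral subdivisions,} Proceedings of the
International Congress of Mathematicians, Rio de Janeiro, 2018;
arXiv:1806.05307.

\end{thebibliography}

\end{document}
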